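# Optimal number of copies for the detection of NPT entangled states in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detection schemes based on the structural physical approximation of partial transposition (SPA-PT) all probe one number, the minimum eigenvalue $\lambda$ of the partially transposed state. We determine how many copies of an unknown mixed state are needed to learn this number. For a $d\otimes d$ system, deciding between $\lambda\ge0$ and $\lambda\le-\varepsilon$ takes $\Theta(\min\{d/\varepsilon^{2},1/\varepsilon^{3}\})$ copies. Estimating $\lambda$ to within $\varepsilon$ takes $\Theta(\min\{d/\varepsilon^{2},1/\varepsilon^{4}\})$ copies. Both costs are therefore bounded independently of the dimension, and in large dimension detection is strictly cheaper than estimation. By comparison, tomography uses $O(d^2/\varepsilon^2)$ copies, and every scheme that applies the SPA-PT channel to each copy needs $\Omega(d^4/\varepsilon^2)$. Our three criteria require no prior knowledge of a witness, and they give a measurable lower bound on the concurrence. Explicit families of qubit-qubit and qudit-qudit states prove optimality.

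## I. Introduction

Entanglement underlies teleportation, dense coding and many cryptographic protocols, but a noisy source need not deliver it. The standard test is the partial transposition (PT) criterion [1]. For a state $\rho$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, let $\rho^\Gamma$ be its transpose on $B$, and put

$$\lambda=\lambda_{\min}(\rho^\Gamma),\qquad \mu=\max\{0,-\lambda\}.$$

If $\lambda<0$, the state has negative partial transpose (NPT) and is entangled. Otherwise it has positive partial transpose (PPT).

Partial transposition is not a channel. Horodecki and Ekert [2] added enough white noise to make it one, which gives the SPA-PT

$$\tilde\rho=(1-p)\rho^\Gamma+\frac{p\,I}{d_Ad_B},\qquad \lambda_{\min}(\tilde\rho)=(1-p)\lambda+\frac{p}{d_Ad_B}.\tag{1}$$

Kumari and Adhikari [3] derived criteria in arbitrary dimension that relate this eigenvalue, and the concurrence, to measurable overlaps. Their bounds presuppose a witness $Q^\Gamma$ that detects the state, and the resulting window for $\lambda_{\min}(\tilde\rho)$ can be as wide as $1/2$.

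We consider a completely unknown state and two tasks, each to be solved with probability at least $2/3$.

- **Detection:** decide between $\lambda\ge0$ and $\lambda\le-\varepsilon$. The second case consists of the states on which some witness $Q^\Gamma$, with $Q\ge0$ and $\operatorname{Tr}Q=1$, has value at most $-\varepsilon$.
- **Estimation:** find $\lambda$ to within $\varepsilon$. By (1), this also determines $\lambda_{\min}(\tilde\rho)$ to within $(1-p)\varepsilon$.

Let $n_{\rm det}$ and $n_{\rm est}$ be the least numbers of copies needed when collective measurements are allowed.

**Theorem.** *Let $d=\min\{d_A,d_B\}\ge2$, $D=\max\{d_A,d_B\}$ and $0<\varepsilon\le1/100$. There are absolute constants $c,C>0$ such that*

$$c\,\frac{\min\{d,\varepsilon^{-1}\}}{\varepsilon^2}\le n_{\rm det}\le C\,\frac{\min\{d+\ln D,\varepsilon^{-1}\}}{\varepsilon^2},$$

$$c\,\frac{\min\{d,\varepsilon^{-2}\}}{\varepsilon^2}\le n_{\rm est}\le C\,\frac{\min\{d+\ln D,\varepsilon^{-2}\}}{\varepsilon^2}.$$

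The bounds match whenever $\ln D=O(d)$, and in particular for all $d\otimes d$ systems.

The best earlier polynomial guarantee that we know of for general states comes from tomography. It achieves Hilbert–Schmidt error $\varepsilon$ with $O(d_Ad_B/\varepsilon^2)$ copies [4], and $\Gamma$ preserves that norm. For $d\otimes d$ systems the theorem improves on this by a factor of order at least $d$, at every accuracy.

Individual PT moments $\operatorname{Tr}(\rho^\Gamma)^r$ can be measured at a dimension-free cost [5] and give useful criteria [6]. Huang et al. [7] estimate many of them simultaneously with nearly optimal cost. However, the polynomials that resolve a small spectral gap have very large coefficients, which amplify the errors of the separate moments. Wei et al. [8] realize nonphysical maps by exponentiation and block encoding, and obtain constant-copy detection for a pure-state problem. The quantity $\mu$ is the Ky Fan 1-negativity of Jiang, Qiu and Yu [9], who determine its extremal values. The lower bound of Bădescu and O'Donnell [10] concerns separability in trace distance, which is a different promise. We know of no earlier bound for either task that is both dimension-free and polynomial in $1/\varepsilon$.

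We control the variance of an estimator through the derivatives of its mean. Bakshi, Singh and Tan [11] use this method for the ordinary spectrum, building on quantum $U$-statistics [12]. The new difficulty is that $\rho$ and $\rho^\Gamma$ have different eigenbases, and we handle it by a tensor-network estimate.

Section II collects preliminary results, and Section III derives three criteria that give the upper bounds. Section IV presents the examples that give the lower bounds. Section V concludes, and the Appendix proves the main variance estimate.

## II. Preliminary Results

Throughout, $H=\rho^\Gamma$, and sums over $x$ run over the eigenvalues of $H$ with multiplicity. Thus $\sum x=1$ and $\sum x^2=\operatorname{Tr}\rho^2\le1$. The letter $C$ denotes absolute constants that may change from line to line. We measure the number of eigenvalues visible at scale $\varepsilon$ by

$$\kappa_\varepsilon=\sum_x\min\{1,x^2/\varepsilon^2\}.$$

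Every state satisfies $\kappa_\varepsilon\le\varepsilon^{-2}$ and $\kappa_{\varepsilon/2}\le4\kappa_\varepsilon$. A PPT state satisfies the stronger bound $\kappa_\varepsilon\le\varepsilon^{-1}$. This difference is the source of the two exponents in the theorem.

A *batch of size $n$* consists of $N$ copies, where $N$ is Poisson with mean $n$. Our protocols fail with probability at most $1/4$. By Markov's inequality, aborting at twenty times the expected number of copies keeps the failure probability below $1/3$.

The first result is an operator form of the Poisson variance formula [13]; compare [11,12].

**Result-1.** Let $f(X)=\sum_{r\ge1}\operatorname{Tr}(F_rX^{\otimes r})$, where each $F_r$ is Hermitian and permutation invariant, and $\|F_r\|_\infty\le u^r/r!$ for some $u$. On a batch of size $n$, measure

$$\hat f=\sum_{r\ge 1} n^{-r}\sum_{i_1,\dots,i_r\ \text{distinct}}F_r^{(i_1\dots i_r)}.$$

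Then $\mathbb E\hat f=f(\rho)$ and

$$\operatorname{Var}\hat f=\sum_{j\ge1}\frac{\operatorname{Tr}(G_j^2\rho^{\otimes j})}{j!\,n^j},\tag{2}$$

where $G_j$ is the unique permutation-invariant operator with $\operatorname{Tr}(G_jX^{\otimes j})=\partial_t^jf(\rho+tX)|_{t=0}$ for all $X$.

**Proof.** Write $r^{\downarrow j}=r(r-1)\cdots(r-j+1)$. The identity $\mathbb EN^{\downarrow r}=n^r$ gives the mean.

Let $F_{r|j}$ be $F_r$ with $r-j$ of its systems averaged in $\rho$. Then $G_j=\sum_rr^{\downarrow j}F_{r|j}$. In $\hat f^2$, the number of pairs of tuples of lengths $r,r'$ sharing $j$ indices is $r^{\downarrow j}r'^{\downarrow j}N^{\downarrow(r+r'-j)}/j!$. Each pair contributes $n^{-r-r'}\operatorname{Tr}(F_{r|j}F_{r'|j}\rho^{\otimes j})$. Averaging over $N$ gives the series in (2) together with the $j=0$ term $f(\rho)^2$. All sums converge absolutely by the bound on $F_r$. ∎

We apply this to

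$$Z_u(\rho)=\operatorname{Tr}(e^{-uH}-I).$$

For an $r$-cycle $\pi$, one has $\operatorname{Tr}H^r=\operatorname{Tr}[(\pi_A\otimes\pi_B^{-1})\rho^{\otimes r}]$ [5]. So $F_r$ is $(-u)^r/r!$ times the average of $\pi_A\otimes\pi_B^{-1}$ over all $r$-cycles. The observable $\hat Z_u$ is thus an explicit combination of permutations, with coefficients that do not depend on the dimension. Measuring on two independent batches, we obtain the unbiased estimate

$$\hat S_u=\hat Z_{2u}-2\hat Z_u\qquad\text{of}\qquad S_u=\sum_x(e^{-ux}-1)^2.$$

**Result-2.** Order the vertices of a closed tensor network without self-loops. Regard each tensor as a map from its legs joined to earlier vertices to its legs joined to later vertices. The modulus of the contraction is at most the product of the operator norms of these maps. Each such norm is at most the Hilbert–Schmidt norm of the tensor.

**Proof.** This standard bound holds because the contraction is the composition of the maps, each tensored with the identity on the wires that pass it. ∎

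**Result-3.** For $u\ge0$ and $x\ge-\varepsilon$,

$$|e^{-ux}-1|\le e^{u\varepsilon}\min\{1,|x|/\varepsilon\}.$$

Moreover, $S_{1/\varepsilon}\ge\kappa_\varepsilon/3$.

**Proof.** For $-\varepsilon\le x\le0$, the first inequality follows from convexity. For $x>0$, use $1-e^{-ux}\le\min\{1,ux\}$ and $\max\{1,u\varepsilon\}\le e^{u\varepsilon}$. The second inequality follows from $|e^{-y}-1|\ge(1-e^{-1})\min\{1,|y|\}$ and $(1-e^{-1})^2>1/3$. ∎

**Result-4.** Suppose that $K\ge4$, $\kappa_\varepsilon\le K$ and $n\ge CK/\varepsilon^2$.

(a) Put $\beta=\varepsilon^{-1}\ln K$ and $\Phi=K^2+\sum_{x<-\varepsilon}e^{\beta|x|}$. For $u\in\{\beta/2,\beta\}$,

$$\operatorname{Var}\hat Z_u\le C\,\Phi^2\frac{K}{n\varepsilon^2}.$$

(b) If $\mu\le8\varepsilon$ and $0<u\le2/\varepsilon$, then $\operatorname{Var}\hat Z_u\le CK/(n\varepsilon^2)$.

The proof is given in the Appendix.

## III. Criteria for the detection of NPT entangled states in arbitrary dimension

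### A. Dimension-free estimate of the minimum eigenvalue

**Criterion-1.** Suppose that $K\ge4$, $\kappa_\varepsilon\le K$ and $0<\delta<1$. Put $\beta=\varepsilon^{-1}\ln K$. With batches of size $CK/(\delta\varepsilon^2)$, the statistic

$$\hat\mu=\beta^{-1}\ln\max\{1,\,K^2+\hat S_{\beta/2}\}$$

satisfies $|\hat\mu-\mu|\le4\varepsilon$ with probability at least $1-\delta$. In particular, $\hat\mu>4\varepsilon$ certifies NPT entanglement at this confidence.

**Proof.** By Result-3, the eigenvalues $x\ge-\varepsilon$ contribute at most $Ke^{\beta\varepsilon}=K^2$ to $S_{\beta/2}$. If $x<-\varepsilon$, then $e^{\beta|x|/2}\ge\sqrt K\ge2$, so its contribution lies between $e^{\beta|x|}/4$ and $e^{\beta|x|}$. Hence

$$\Phi/4\le K^2+S_{\beta/2}\le2\Phi.$$

By Result-4(a) and Chebyshev's inequality, $K^2+\hat S_{\beta/2}\in[\Phi/8,3\Phi]$ with probability at least $1-\delta$.

At most $K$ eigenvalues lie below $-\varepsilon$, so

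$$e^{\beta\mu}\le\Phi\le2K^2e^{\beta\mu}.\tag{3}$$

The first inequality also holds when $\mu\le\varepsilon$, because then $e^{\beta\mu}\le K$. It follows that

$$-\varepsilon\,\frac{\ln8}{\ln K}\le\hat\mu-\mu\le\varepsilon\,\frac{\ln(6K^2)}{\ln K}.$$

For $K\ge4$, both ends have modulus below $4\varepsilon$. ∎

The choice $K=\varepsilon^{-2}$ is valid for every state. Therefore $O(\varepsilon^{-4})$ copies suffice to estimate $\mu$.

### B. Detection with $O(\varepsilon^{-3})$ copies

For a PPT state we could take $K=1/\varepsilon$, but an NPT state may violate this bound. We therefore verify the bound one scale at a time.

**Criterion-2.** Let $\eta_k=2^{-k}$, and let $m$ be the least integer with $8\eta_m<\varepsilon$. For $k=0,\dots,m$, put

$$\eta=\eta_k,\qquad K=18/\eta,\qquad \delta=2^{k-m}/100,$$

and perform the following steps with batches of size $CK/(\delta\eta^2)$.

1. Compute $\hat\mu$ from Criterion-1 at scale $\eta$. If $\hat\mu>4\eta$, stop and report NPT.
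2. Measure $\hat S_{1/\eta}$. If it exceeds $1/\eta+1$, stop and report NPT.

If no round stops, report PPT. This procedure solves the detection task with $O(\varepsilon^{-3})$ expected copies.

**Proof.** Call step 1 accurate if $|\hat\mu-\mu|\le4\eta$, and step 2 accurate if $|\hat S_{1/\eta}-S_{1/\eta}|\le1$. We show by induction that $\kappa_\eta\le18/\eta$ on entering each round, provided that all earlier steps were accurate. This holds for $k=0$, since $\kappa_1\le1$.

Given the bound, step 1 is accurate with probability at least $1-\delta$. If it is accurate and does not stop, then $\mu\le8\eta$. Result-4(b) then makes step 2 accurate with probability at least $1-\delta$. If step 2 is accurate and does not stop, then $S_{1/\eta}\le1/\eta+2\le3/\eta$. Result-3 gives $\kappa_\eta\le9/\eta$, and so $\kappa_{\eta/2}\le18/(\eta/2)$. This closes the induction. All executed steps are thus accurate with probability at least $0.96$.

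Assume that they are. A PPT state has $\mu=0$ and $S_{1/\eta}\le\sum_xx/\eta=1/\eta$, so it never stops the procedure. Conversely, a state that passes the last round has $\mu\le8\eta_m<\varepsilon$.

The expected number of copies is at most $C\sum_{k\le m}8^k2^{m-k}\le C8^m=O(\varepsilon^{-3})$. ∎

### C. Criterion for small dimension

The two partial transposes have the same spectrum, so we may assume that $d_B=d$. Introduce an auxiliary copy $A_0B_0$ of the Hilbert space. Let $\mathbb F$ be the swap and $\Omega=\sum_{b,b'}|bb\rangle\langle b'b'|$. On a batch of size $n$, define

$$M=\frac1n\sum_{i=1}^N\mathbb F_{A_0A_i}\otimes\Omega_{B_0B_i}.$$

Averaging $M$ over the sample gives $H$, acting on $A_0B_0$. For real $y$, let $P$ be the spectral projector of $M$ on $(-\infty,y]$, and put $T=\operatorname{Tr}_{A_0B_0}P$. This is an observable on the sample alone. Thresholding a sum of positive operators in this way follows the quantum OR lemma of Harrow, Lin and Montanaro [14].

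**Criterion-3.** Let $0<g\le1$, $m=\lceil\ln(dD)\rceil+2$ and $n=900(d+m)/g^2$. Measure $T$.

- If $\lambda\ge y+g$, the outcome is below $1/16$ with probability at least $7/8$.
- If $\lambda\le y-g$, the outcome is at least $1/16$ with probability at least $7/8$.

**Proof.** Purify $\rho$ to a vector $\psi$ on $ABR$, with components $\psi_{abr}$. For observables that preserve $N$, the batch is described by the coherent state

$$\Psi=e^{-n/2}\bigoplus_N\sqrt{n^N/N!}\;\psi^{\otimes N}$$

of bosonic modes $c_{abr}$. Define

$$V=\sum_{a,b,r}|ar\rangle_{A'R'}\langle b|_{B_0}\otimes c_{abr}.$$

Then $nM=V^\dagger\mathbb FV$, where $\mathbb F$ now swaps $A_0$ and $A'$. Write $c_{abr}=\sqrt n\,\psi_{abr}+\tilde c_{abr}$, and correspondingly $V=\sqrt n\,V_0+\tilde V$. We have $V_0^\dagger V_0=\rho_B^T\le I$ and $V_0^\dagger\mathbb FV_0=H$. Hence

$$\Delta:=M-H=\frac{V_0^\dagger\mathbb F\tilde V+\tilde V^\dagger\mathbb FV_0}{\sqrt n}+\frac{\tilde V^\dagger\mathbb F\tilde V}{n}.$$

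Let $\Pi_j$ project onto at most $j$ quanta of the modes $\tilde c$. Its range lies in the domain of $M$. Also $\Pi_0=I\otimes|\Psi\rangle\langle\Psi|$ and $\Delta\Pi_j=\Pi_{j+1}\Delta\Pi_j$.

On the sector with $l\ge1$ quanta, $\tilde V^\dagger\tilde V$ acts as $\sum_{i=1}^l\Omega_{B_0B_i}$. Write $\Omega_{B_0B_i}=W_iW_i^\dagger$, where $W_i$ inserts $\sum_b|bb\rangle$. Then $W_i^\dagger W_i=dI$, and $W_i^\dagger W_k$ is unitary for $i\ne k$. The block Gram matrix $(W_i^\dagger W_k)$ has norm at most $d+l-1$, and so does the sum. Thus $\tilde V\Pi_j$ and $\tilde V^\dagger\Pi_j$ have norm at most $\sqrt{d+j}$, and

$$\|\Delta\Pi_j\|_\infty\le2\sqrt{\frac{d+j}n}+\frac{d+j}n\le\frac g{10}\qquad(j\le m).\tag{4}$$

*Suppose that $\lambda\ge y+g$.* We iterate the argument of Davis and Kahan [15]. Since $H$ commutes with $\Pi_j$,

$$\frac{d}{dt}\big(e^{tM}P\Pi_je^{-tH}\big)=e^{tM}P\Delta\Pi_je^{-tH},\qquad \|e^{tM}P\|_\infty\|e^{-tH}\|_\infty\le e^{-gt}.$$

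Integrating over $t\ge0$ and using (4) gives, for $j\le m$,

$$\|P\Pi_j\|_\infty\le g^{-1}\|P\Delta\Pi_j\|_\infty\le\tfrac1{10}\|P\Pi_{j+1}\|_\infty .$$

Therefore $\langle\Psi|T|\Psi\rangle=\operatorname{Tr}(P\Pi_0)\le dD\cdot100^{-m}\le10^{-4}$. Markov's inequality proves the first claim.

*Suppose that $\lambda\le y-g$.* Let $v$ be a unit eigenvector of $H$ for $\lambda$, and put $\xi=v\otimes\Psi$. By (4), $\|(M-\lambda)\xi\|\le g/10$, so $\|(I-P)\xi\|\le1/10$. Let $P'$ be the spectral projector of $T$ below $1/16$, and put $w=\|P'\Psi\|$. Since $\langle v|P|v\rangle\le T$, we have $\|PP'\xi\|\le w/4$. Hence

$$w^2=\langle P'\xi,P\xi\rangle+\langle P'\xi,(I-P)\xi\rangle\le\frac w4+\frac w{10},$$

which gives $w^2<1/8$. ∎

### D. Upper bounds on the number of copies, and a lower bound on the concurrence

Criterion-3 estimates $\lambda$ by bisection. Start from $[-1,1]$. Given an interval of length $\ell$, test its midpoint with $g=\ell/4$, and retain the three quarters of the interval compatible with the answer. Stop when $\ell\le2\varepsilon$. Repeat the $k$-th test before the last $O(k+1)$ times and take the majority, so that it errs with probability at most $2^{-k}/100$. The total cost is at most

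$$C\,\frac{d+\ln D}{\varepsilon^2}\sum_{k\ge0}(k+1)\Big(\frac9{16}\Big)^k=O\Big(\frac{d+\ln D}{\varepsilon^2}\Big).$$

Estimation to within $\varepsilon/3$ solves detection. Together with Criterion-2, this proves the upper bound on $n_{\rm det}$.

For $n_{\rm est}$, note that $|\lambda+\mu|\le1/(dD)$. If $dD\ge2/\varepsilon$, Criterion-1 at scale $\varepsilon/8$ therefore estimates $\lambda$ with $O(\varepsilon^{-4})$ copies. If $dD<2/\varepsilon$, bisection uses $O(\varepsilon^{-3})$ copies. This proves the upper bound on $n_{\rm est}$.

A pure state with Schmidt weights $p_1\ge p_2\ge\cdots$ has $\mu=\sqrt{p_1p_2}$ and concurrence $\mathcal C=2(\sum_{i<k}p_ip_k)^{1/2}$. Since $\mu$ is convex, the elementary inequality $\mathcal C(\rho)\ge2\mu$ holds for all states. Every successful estimate $\hat\lambda$ thus gives

$$\mathcal C(\rho)\ge\max\{0,-2(\hat\lambda+\varepsilon)\}\ge2\mu-4\varepsilon.$$

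The lower bound $-\operatorname{Tr}(Q^\Gamma\rho)$ used in [3] is at most $\mu$ for every choice of $Q$. Up to $4\varepsilon$, we obtain twice its best value without knowing $Q$.

## IV. Illustrations and optimality

Either task distinguishes the two hypotheses in each example below. Success with probability $2/3$ requires the corresponding $n$-copy states to have trace distance at least $1/3$.

### A. Qubit-qubit system

Compare $\rho_0=|00\rangle\langle00|$ with the pure state $\rho_1$ given by $\sqrt{1-q}\,|00\rangle+\sqrt q\,|11\rangle$, where $q=16\varepsilon^2$. The first has $\lambda=0$, and the second has $\lambda<-2\varepsilon$. The trace distance between their $n$-th tensor powers is at most $\sqrt{nq}$. Both tasks therefore need $\Omega(\varepsilon^{-2})$ copies, which proves the lower bounds for $d=2$.

The same pair shows the cost of applying SPA-PT to each copy. Embed it in a $d\otimes d$ system, where $\tilde\rho=(\rho^\Gamma+dI)/(d^3+1)$ [2]. Since $\tilde\rho_0\ge dI/(d^3+1)$ and $\|\rho_1-\rho_0\|_2^2=2q$, the relative entropy satisfies

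$$S(\tilde\rho_1\|\tilde\rho_0)\le\operatorname{Tr}[(\tilde\rho_1-\tilde\rho_0)^2\tilde\rho_0^{-1}]\le\frac{2q}{d(d^3+1)}.$$

By additivity and Pinsker's inequality, any measurement on the outputs $\tilde\rho^{\otimes n}$ needs $n=\Omega(d^4/\varepsilon^2)$.

### B. Qudit-qudit system

Let $d\ge3$ and $2\le m\le d-1$. In each subsystem, let $I_m$ project onto the span of $|1\rangle,\dots,|m\rangle$. Choose unit vectors $\chi_0,\chi_1$ in the product of these spans, with marginals $I_m/m$ and

$$\omega_v=\Big(1-\frac1m\Big)\frac{I_m}m+\frac1m|v\rangle\langle v|,$$

respectively. Here $v$ is a unit vector, and the largest eigenvalue of $\omega_v$ is at least $3/(2m)$. Put

$$\psi_i=\sqrt{1-q}\,|00\rangle+\sqrt q\,(U\otimes U')\chi_i,$$

where $U,U'\in U(m)$ are independent, Haar random, and common to all copies. The next result rests on the hardness of testing for the maximally mixed state [16]. We include a short proof.

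**Result-5.** Distinguishing the ensembles $\psi_0$ and $\psi_1$ requires $n>m^2/(100q)$ copies.

**Proof.** Expand $\psi_i^{\otimes n}$ according to the number $l$ of copies orthogonal to $|00\rangle$. The random phase of $U$ removes the coherence between different values of $l$. In both ensembles, $l$ is binomial with mean $nq$. Given $l$, the state is the image of the averaged state of $[(U\otimes U')\chi_i]^{\otimes l}$ under an isometry independent of $i$.

By Schur–Weyl duality, $\operatorname{Sym}^l(\mathbb C^m\otimes\mathbb C^m)$ is a sum of inequivalent irreducible blocks for $U(m)\times U(m)$, labelled by Young diagrams. The averaged state is maximally mixed on each block, and the label can be measured on the $A$ systems alone (see also [17]). It therefore suffices to compare the marginals $(I_m/m)^{\otimes l}$ and $\bar\omega=\mathbb E_v\,\omega_v^{\otimes l}$.

For independent Haar vectors $v,v'$, put $X=m|\langle v|v'\rangle|^2$. Then $m\operatorname{Tr}(\omega_v\omega_{v'})=1+(X-1)/m^2$ and $\mathbb EX^k\le k!$. For $l\le m^2/10$, the Cauchy–Schwarz inequality gives

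$$\|\bar\omega-(I_m/m)^{\otimes l}\|_1^2\le m^l\operatorname{Tr}\bar\omega^2-1\le\mathbb Ee^{lX/m^2}-1\le\frac1{1-l/m^2}-1\le\frac19.$$

If $nq\le m^2/100$, then $l>m^2/10$ has probability at most $1/10$. The trace distance between the ensembles is then at most $1/6+1/10<1/3$. ∎

*Estimation.* Take $m=\min\{d-1,\lfloor1/(400\varepsilon^2)\rfloor\}$ and $q=200m\varepsilon^2\le1/2$. The values of $\lambda$ for $\psi_0$ and $\psi_1$ differ by at least

$$\big(\sqrt{3/2}-1\big)\sqrt{q(1-q)/m}>2\varepsilon.$$

Result-5 gives $n_{\rm est}=\Omega(m/\varepsilon^2)$, as claimed.

*Detection.* Take $a=25\varepsilon$, $m=\min\{d-1,\lfloor1/a\rfloor\}$ and $q=ma^2/(1+ma^2)$. Define

$$\rho_i=\frac{(1+ma^2)|\psi_i\rangle\langle\psi_i|+a\big(|0\rangle\langle0|\otimes I_m+I_m\otimes|0\rangle\langle0|\big)+a^2I_m\otimes I_m}{z},$$

where $z=1+ma^2+2ma+m^2a^2\le5$. A single fixed channel maps $\psi_i$ to $\rho_i$, so Result-5 applies to these states too.

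Work in the Schmidt basis of $(U\otimes U')\chi_i$, with weights $p_k$. The operator $z\rho_i^\Gamma$ is a direct sum of the number $1$, a block on the range of $I_m\otimes I_m$, and the blocks

$$a\begin{pmatrix}1&\sqrt{mp_k}\\ \sqrt{mp_k}&1\end{pmatrix}\quad\text{on the span of }|0k\rangle,|k0\rangle.$$

For $i=0$ we have $mp_k=1$, and the remaining block is $a^2(I+\mathbb F)\ge0$. Hence $\rho_0$ is PPT. For $i=1$,

$$\lambda\le-\frac a5\big(\sqrt{3/2}-1\big)<-\varepsilon.$$

Result-5 gives $n_{\rm det}\ge m/(100a^2)=\Omega(m/\varepsilon^2)$. This completes the proof of the theorem. ∎

## V. Conclusion

We have determined, up to constant factors, the number of copies needed to detect and to estimate a negative eigenvalue of the partial transpose in every $d\otimes d$ system. Both costs grow linearly in $d$ and then saturate, at $\varepsilon^{-3}$ and $\varepsilon^{-4}$ respectively. The estimate also gives the minimum eigenvalue of the SPA-PT state and a lower bound on the concurrence, with no witness chosen in advance.

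Our measurements are collective, and we have not optimized the constants or bounded the gate complexity. Like every PT test, the criteria do not detect PPT entanglement. It remains open whether the term $\ln D$ is needed when one subsystem is superexponentially larger than the other.

## Appendix: Proof of Result-4

### 1. The variance as a tensor network

Fix $j\ge1$. Let $s=(s_1,\dots,s_j)$ be uniform on the simplex $s_i\ge0$, $\sum s_i=1$. Its density in any $j-1$ coordinates is $(j-1)!$. Put $E_i=e^{-us_iH}$. Differentiating once and then applying Duhamel's formula gives

$$\partial_t^jZ_u(\rho+tX)\big|_{t=0}=(-u)^j\,\mathbb E_s\operatorname{Tr}(X^\Gamma E_1\cdots X^\Gamma E_j).$$

For a $j$-cycle $\sigma$, define an operator on $j$ copies by

$$\langle\mathbf a'\mathbf b'|O_{\sigma,s}|\mathbf a\mathbf b\rangle=\prod_i\langle a_i'b_i|E_i|a_{\sigma i}b'_{\sigma i}\rangle.$$

Since $\langle ab|X|a'b'\rangle=\langle ab'|X^\Gamma|a'b\rangle$, the number $\operatorname{Tr}(O_{\sigma,s}X^{\otimes j})$ is the trace above with the $E_i$ in the cyclic order $\sigma$. Averaging over $s$ and a uniform $\sigma$ gives a permutation-invariant operator. Hence $G_j=(-u)^j\,\mathbb E\,O_{\sigma,s}$.

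Let $(\tau,s')$ be an independent copy of $(\sigma,s)$, with corresponding operators $E_i'$. Then $\operatorname{Tr}(G_j^2\rho^{\otimes j})=u^{2j}\,\mathbb EJ$, where

$$J=\sum\prod_i\langle a_i'b_i|E_i|a_{\sigma i}b'_{\sigma i}\rangle\;\overline{\langle a_i'\tilde b_i|E'_i|\tilde a_{\tau i}b'_{\tau i}\rangle}\;\langle a_ib_i|\rho|\tilde a_i\tilde b_i\rangle\tag{5}$$

and the sum runs over all indices. Denote the $i$-th occurrence of $\rho$ by $\rho^{(i)}$.

Write $E_i=I+Y_i$ and $E_i'=I+Y_i'$, and expand (5) into $4^j$ terms. Replace each identity factor by two plain wires. Every $E$ or $E'$ wire continues to a $\rho$ vertex on one side, so no free loop arises. A self-loop can occur only at a $\rho$ vertex, and it replaces $\rho$ by a marginal or by $1$. All these tensors have Hilbert–Schmidt norm at most $1$. By Result-2,

$$|J|\le\prod_i(1+\|Y_i\|_2)(1+\|Y_i'\|_2).$$

Under the hypotheses of (b), Result-3 at scale $8\varepsilon$ gives $\|Y_i\|_2,\|Y_i'\|_2\le e^{16}\sqrt K$. Equation (2) then yields $\operatorname{Var}\hat Z_u\le\exp(CK/(n\varepsilon^2))-1$, which proves (b).

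For (a) it suffices to treat $u=\beta$. The case $u=\beta/2$ follows on replacing $\varepsilon$ by $2\varepsilon$, which increases neither $\kappa_\varepsilon$ nor $\Phi$.

### 2. Norms of the factors

Put $L=\ln K$ and $h(s)=K^{(1/2-s)_+}$. For $0\le s\le1$ and $Y=e^{-s\beta H}-I$, we claim that

$$\max\{1,\|Y\|_\infty\}\le\Phi^s,\qquad\|Y\|_2\le\sqrt2\,\Phi^sh(s).\tag{6}$$

The first bound follows from (3).

For the second, Result-3 shows that the eigenvalues $x\ge-\varepsilon$ contribute at most $K^{1+2s}\le K^{1-2s}\Phi^{2s}$ to $\|Y\|_2^2$. There are at most $K$ other eigenvalues, and they contribute at most $\sum_{x<-\varepsilon}(e^{\beta|x|})^{2s}$. If $s\le1/2$, Hölder's inequality bounds this sum by $K^{1-2s}\Phi^{2s}$. If $s\ge1/2$, it is at most $\Phi^{2s}$. This proves (6).

### 3. Different cycles are nearly orthogonal

Let $t$ be the number of indices $i$ with $\sigma i\ne\tau i$, and put $\theta=K^{-1/32}$. We show that

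$$|J|\le8^j\,\Phi^2\,\theta^{(t-48)_+}\prod_ih(s_i)h(s_i').\tag{7}$$

Consider a term of the expansion with $z$ identity factors. Call $i$ *good* if $\sigma i\ne\tau i$ and none of $E_i$, $E_i'$, $E'_{\tau^{-1}\sigma i}$ was replaced by the identity. Each identity factor spoils at most two indices, so at least $t-2z$ indices are good.

For a good $i$, the row legs $(a_i',b_i)$ of $Y_i$ lead to $Y_i'$ and $\rho^{(i)}$. Its column legs $(a_{\sigma i},b'_{\sigma i})$ lead to $\rho^{(\sigma i)}$ and $Y'_{\tau^{-1}\sigma i}$. These four vertices are distinct.

Place every $Y'$ vertex and every $\rho$ vertex before or after all the $Y$ vertices, independently and with equal probability. With probability $1/8$, the row neighbours of a good $Y_i$ fall on one side and its column neighbours on the other. In that case Result-2 charges only $\|Y_i\|_\infty$ for this vertex. Some ordering achieves this for at least $(t-2z)/8$ vertices.

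Counting the identity factors as well, at least $z+(t-2z)/8\ge t/8$ of the $2j$ factors cost at most $\Phi^s$, rather than $\sqrt2\,\Phi^sh(s)$. At most six of the numbers $s_i,s_i'$ exceed $1/4$, and all the others have $h\ge K^{1/4}$. We therefore gain a factor $K^{-(t/8-6)_+/4}=\theta^{(t-48)_+}$. The powers of $\Phi$ multiply to $\Phi^2$. Summing the $4^j$ terms gives (7).

### 4. Summation

For fixed $\sigma$, at most $\binom jt t!$ of the $(j-1)!$ cycles $\tau$ differ from it in exactly $t$ places. With $r=(t-48)_+\le j-1$, we have $t!\le(r+48)!\le C2^jr!$. The sequence $r!\,\theta^r$ is log-convex, so its maximum on $0\le r\le j-1$ occurs at an endpoint. Hence

$$\mathbb E_\tau\,\theta^{(t-48)_+}\le C4^j\Big(\frac1{(j-1)!}+\theta^{j-1}\Big).\tag{8}$$

Next, let $s_{i_*}$ be the largest coordinate of $s$. Considering the cases $s_{i_*}\ge1/2$ and $s_{i_*}<1/2$ separately shows that

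$$\sum_i\min\{s_i,\tfrac12\}\ge\tfrac12+\tfrac12\sum_{i\ne i_*}s_i.$$

Thus $\prod_ih(s_i)\le K^{(j-1)/2}\prod_{i\ne i_*}e^{-Ls_i/2}$. Summing over the $j$ choices of $i_*$ and integrating the other coordinates over $[0,\infty)$ gives

$$A_j:=\mathbb E_s\prod_ih(s_i)\le K^{(j-1)/2}\min\{1,\ j!\,(2/L)^{j-1}\}.\tag{9}$$

By (7) and (8), the $j$-th term of (2) is at most

$$C\,32^j\,\Phi^2\Big(\frac{\beta^2}n\Big)^j\Big[\frac{A_j^2}{j!\,(j-1)!}+\frac{A_j^2\,\theta^{j-1}}{j!}\Big].$$

By (9), the bracket is at most $j(4K/L^2)^{j-1}+(K\theta)^{j-1}$. Finally, $\theta=e^{-L/32}\le C/L^2$, $\beta=L/\varepsilon$ and $L^2\le K$. The $j$-th term is therefore at most $\Phi^2\big(C_1K/(n\varepsilon^2)\big)^j$ for an absolute constant $C_1$. For $n\ge2C_1K/\varepsilon^2$, summing the geometric series proves (a). ∎

## References

[1] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

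[2] P. Horodecki and A. Ekert, Phys. Rev. Lett. **89**, 127902 (2002).

[3] A. Kumari and S. Adhikari, *Detection of mixed bipartite entangled state in arbitrary dimension via structural physical approximation of partial transposition*, arXiv preprint (October 2019).

[4] R. O'Donnell and J. Wright, *Efficient quantum tomography*, arXiv:1508.01907.

[5] H. A. Carteret, Phys. Rev. Lett. **94**, 040502 (2005).

[6] A. Elben et al., Phys. Rev. Lett. **125**, 200501 (2020); X.-D. Yu, S. Imai and O. Gühne, Phys. Rev. Lett. **127**, 060504 (2021).

[7] J. Huang, X. Wang, X. Yuan and Y. Zhang, arXiv:2606.14204.

[8] F. Wei et al., arXiv:2308.07956; F. Wei et al., arXiv:2508.12858.

[9] W.-J. Jiang, J.-T. Qiu and X.-D. Yu, arXiv:2609.06617.

[10] C. Bădescu and R. O'Donnell, arXiv:1905.01542.

[11] A. Bakshi, A. V. Singh and X. Tan, *Optimal spectrum estimation*, arXiv:2609.30171.

[12] M. Guţă and C. Butucea, J. Math. Phys. **51**, 102202 (2010).

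[13] G. Last and M. D. Penrose, Probab. Theory Relat. Fields **150**, 663 (2011).

[14] A. W. Harrow, C. Y.-Y. Lin and A. Montanaro, arXiv:1607.03236.

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[16] R. O'Donnell and J. Wright, *Quantum spectrum testing*, arXiv:1501.05028.

[17] K. Chen, Q. Wang and Z. Zhang, arXiv:2404.04599.
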